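\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\hist}{\mathsf{h}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Guessing Individual Sequences: The Price of Universality\\
Against Finite--State Machines of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret individual sequence of length $n$, over an alphabet of size $\alpha$,
is attacked by independent randomized guesses. Merhav showed that a universal
guesser attains the guessing exponent of the best $s$--state machine tuned to
the sequence, as $n\to\infty$ with $s$ fixed. We determine the smallest
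worst--case loss of a universal guesser, in the logarithm of the $\zeta$--th
guessing moment, for all $n$ and $s$. Let $d=(\alpha-1)s^2$ and
$m=n/\lceil\log_\alpha s\rceil$. The loss is asymptotic to
$\frac{\zeta d}{2}\log(m/d)$ when $m/d\to\infty$ and to
$\zeta m\log\min\{d/m,s\}$ when $m/d\to0$, and it is of order $d$ in between.
For fixed $s$ it equals $\frac{\zeta d}{2}\log n+O(1)$. In particular,
universality costs nothing in the exponent if and only if
$s\le n^{1/2+o(1)}$. The same formulas, without the factor $\zeta$, give the
minimax pointwise redundancy of non--unifilar finite--state sources.
\end{abstract}

\section{Introduction}

In the guessing problem, a secret vector is to be found by submitting
candidates one at a time, and performance is measured by a moment of the number
of submissions. Its information--theoretic study goes back to Massey
\cite{Massey} and Arikan \cite{Arikan}. More recent work, prompted by
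decentralized attacks on passwords, has shown that the optimal exponent is
retained when the candidates are drawn independently from a suitable
distribution \cite{SHBCM}, even if the source of the secret is an unknown
finite--state source \cite{MC}.

Merhav \cite{Merhav} removed the source altogether. In his setting the secret
$x^n$ is an individual sequence, and the benchmark is the best $s$--state
machine, chosen with knowledge of $x^n$, that turns fair bits into guesses. His
converse and direct theorems show that a guesser based on the Lempel--Ziv
algorithm \cite{ZL} matches this benchmark in the exponent. The gap between the
two theorems, in the logarithm of the guessing moment, is at least of order
$n\sqrt{\log s/\log n}$. It is thus nearly linear in $n$ even for two states,
and it is sublinear only if $s=n^{o(1)}$. This leaves open how large the
unavoidable gap is, and how large the competing machines may be.

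These questions amount to evaluating the minimax pointwise redundancy $R(n,s)$
of hidden Markov sources with $s$ states, and the best available answers come
from universal coding. For fixed $s$, the Lempel--Ziv code has redundancy
$O(n\log\log n/\log n)$ \cite{PWZ}. Mixture codes for the output together with
the hidden state sequence do much better \cite{LN,GB}. They pay
$\frac12\log n$ per transition parameter, which in the present model gives
$\frac12s(\alpha s-1)\log n+O(1)$. Such parameter counts are known to be sharp
for unifilar machines \cite{WMF}. For growing $s$, the closest work is that of
Han, Jiang and Wu \cite{HJW}. For state--emitting models over a fixed alphabet,
they prove the upper bound $O(s^2\log(n/s^2))$ for $n\ge Cs^2$, and a lower
bound of the same order for $n\ge s^C$, where $C$ is a large constant.

In this work we find the order of $R(n,s)$ for every $n$ and $s$, and its
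leading constant everywhere outside one critical window. With
$d=(\alpha-1)s^2$ and $m=n/\lceil\log_\alpha s\rceil$,
\begin{equation}\label{summary}
R(n,s)\sim
\begin{cases}
\frac d2\log\frac md, & m/d\to\infty,\\[2pt]
m\log\min\{\frac dm,s\}, & m/d\to0,
\end{cases}
\end{equation}
and $R(n,s)$ is of order $d$ when $m$ is of order $d$. Apart from the cap at
$s$, these are the expressions for $m$ samples of a memoryless source with $d$
letters \cite{OS,SW}. It follows that the parameter count above is not sharp,
and that the bound of \cite{HJW} is too large by an unbounded factor when
$Cs^2\le n\le s^2\log s$. It also follows that a universal guesser can match the
exponent of all machines with $n^{1/2+o(1)}$ states, and of no larger class.

The converse uses a machine that walks along a de Bruijn--type cycle and
occasionally jumps, together with the classical route from estimation to
redundancy \cite{Rissanen}. The direct part rests on two facts. First,
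similarity transformations, whose role in the identifiability of hidden Markov
models is well known \cite{IAK}, allow us to discard about $s^2$ parameters,
even when $s$ is large. Second, over a block of almost $\log_\alpha s$ symbols,
the law of any machine is nearly affine in its parameters once a short sketch
of the machine is given. We borrow the cell--counting method of real algebraic
geometry \cite{YC}, Maurey's sampling method \cite{Pisier}, and barycentric
spanners \cite{AK}.

The rest of the paper is arranged as follows. Section \ref{ps} defines the
price of universality and reduces it to $R(n,s)$. Section \ref{conv} contains
the converse theorem. Section \ref{direct} contains the direct theorem and the
consequences of the two.

\section{Problem Setting}
\label{ps}

Let $\calX$ be an alphabet of size $\alpha\ge2$, and let
$\calZ=\{1,\ldots,s\}$ with $s\ge2$. We write $\log$ for the base--2 logarithm.
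The positive constants $C$ and $c$, and those implied by $O(\cdot)$ and
$\asymp$, depend only on $\alpha$ unless a subscript indicates otherwise.

We use the finite--state guessing machine (FSGM) of \cite{Merhav}. In state
$z\in\calZ$, the machine $Q$ reads a string $v$ of $\Delta(z)$ fresh fair bits,
outputs $f(z,v)\in\calX$, and moves to state $g(z,v)$. A guess is produced by
running $Q$ for $n$ steps from state 1. This is repeated independently until
the secret $x^n$ appears, after $G_Q(x^n)$ rounds. For $\zeta>0$, the
$s$--state guessing exponent is
\[
\gamma_s(x^n)=\frac1n\inf_Q\log\bE\{[G_Q(x^n)]^\zeta\},
\]
where $Q$ ranges over FSGMs with at most $s$ states. A universal guesser draws
independent guesses from a distribution $U$ on $\calX^n$ that does not depend
on $x^n$, and needs $G_U(x^n)$ rounds. The \emph{price of universality} is
\[
r_\zeta(n,s)=\inf_U\max_{x^n\in\calX^n}
\Big[\log\bE\{[G_U(x^n)]^\zeta\}-n\gamma_s(x^n)\Big].
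\]
We begin with two reductions.

\medskip\noindent
1. Call a triple $e=(z,a,y)\in\calZ\times\calX\times\calZ$ an \emph{edge}. Let
$\Theta$ be the set of nonnegative arrays $\theta=(\theta_e)$ with
$\sum_{a,y}\theta(z,a,y)=1$ for all $z$. Define the matrices
$M_a(z,y)=\theta(z,a,y)$, and for a word $w$ put
\[
M_w=M_{w_1}M_{w_2}\cdots M_{w_{|w|}},\qquad
P_\theta(w|z)=(M_w\one)(z),\qquad P_\theta(w)=P_\theta(w|1).
\]
The output laws of FSGMs are exactly the laws $P_\theta$ with dyadic rational
$\theta$, and these $\theta$ are dense in $\Theta$. Define
\[
\hat P_s(x^n)=\max_{\theta\in\Theta}P_\theta(x^n),\qquad
R(n,s)=\log\sum_{x^n}\hat P_s(x^n),\qquad
U_s(x^n)=2^{-R(n,s)}\hat P_s(x^n).
\]
Thus $U_s$ is Shtarkov's normalized maximum likelihood distribution
\cite{Shtarkov}. By relabeling states, $\hat P_s$ also dominates the law of any
$\theta$ under any initial distribution. The quantity $R(n,s)$ is nondecreasing
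in $n$, since $\sum_a\hat P_s(x^na)\ge\hat P_s(x^n)$. Also
$R(n,s)\le n\log\alpha$, with equality when $n\le s$.

\medskip\noindent
2. If each guess succeeds with probability $p>0$, the number of rounds $G$
satisfies $\Pr\{pG>1/2\}\ge1/2$ and $\Pr\{pG>1+t\}\le\exp(-t)$ for $t\ge0$.
Hence $\log\bE\{G^\zeta\}=-\zeta\log p+O_\zeta(1)$, uniformly in $p$, and so
\begin{equation}\label{pointwise}
n\gamma_s(x^n)=-\zeta\log\hat P_s(x^n)+O_\zeta(1)
=\log\bE\{[G_{U_s}(x^n)]^\zeta\}-\zeta R(n,s)+O_\zeta(1).
\end{equation}
Every $U$ satisfies $U(x^n)\le U_s(x^n)$ for some $x^n$. Therefore
\begin{equation}\label{price}
r_\zeta(n,s)=\zeta R(n,s)+O_\zeta(1),
\end{equation}
and $U_s$ attains this value for all $\zeta$ at once.

\medskip
It remains to evaluate $R(n,s)$. Throughout, we use the notation
\[
k=\lceil\log_\alpha s\rceil,\qquad m=\frac nk,\qquad d=(\alpha-1)s^2,\qquad
N=\alpha s^2,\qquad K=\min\Big\{\frac dm,\,s\Big\}.
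\]
Here $N$ is the number of edges. Note that
\begin{equation}\label{trivial}
m\log s\le n\log\alpha\le m\log(\alpha s).
\end{equation}

\section{Converse Theorem}
\label{conv}

\subsection{Preliminaries}

By a theorem of Lempel \cite{Lempel}, for every $s\le\alpha^k$ there is a
cyclic sequence $\sigma_1,\ldots,\sigma_s$ over $\calX$ whose $s$ cyclic windows
of length $k$ are distinct. Fix such a sequence, and read states modulo $s$.
Call $(z,\sigma_z,z+1)$ the \emph{regular edge} of $z$, and call $(z,a,y)$ a
\emph{jump} if $a\ne\sigma_z$. There are exactly $d$ jumps. In this section
only regular edges and jumps have positive probability. Paths made of such
edges have two properties.
\begin{itemize}
\item[(P1)] The outputs of $k$ consecutive regular steps determine the states
visited during these steps.
\item[(P2)] Given the current state, the next output reveals whether the step
is a jump.
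\end{itemize}

\subsection{Main Result}

\begin{theorem}\label{converse}
The following hold for all $n\ge1$ and $s\ge2$.
\begin{itemize}
\item[(a)] If $m\ge d$, then $R(n,s)\ge\frac d2\log\frac md-Cd$.
\item[(b)] If $m\le d$, then $R(n,s)\ge m[\log K-\log\log(4K)-C]$.
\item[(c)] $R(n,s)\ge c\min\{m,d\}$.
\end{itemize}
\end{theorem}

\noindent{\it Discussion.}
By (\ref{price}), every universal guesser has a secret on which some
$s$--state machine beats it, in the logarithm of the moment, by $\zeta$ times
these amounts, up to $O_\zeta(1)$. The parameters $d$ and $m$ have a simple
meaning in the construction: there are $d$ possible jumps, and since it takes
$k$ symbols to recognize the target of a jump, about $m$ jumps can be observed.

Independence of the guesses matters little here. Any guessing strategy,
deterministic or randomized, satisfies
$\sum_{x^n}\bE\{1/G(x^n)\}\le1+n\ln\alpha$ and
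$\bE\{G^\zeta\}\ge(\bE\{1/G\})^{-\zeta}$. Its worst--case loss is therefore at
least $\zeta[R(n,s)-\log(1+n\ln\alpha)]-O_\zeta(1)$.

\medskip\noindent{\it Proof of Theorem \ref{converse}.}
{\it Part (a).} Put $\varepsilon=2^{-12}$, $p=\varepsilon/k$ and
$h=p/(2(\alpha-1)s)$. Let $\calC$ be the $d$--dimensional cube of arrays in
which each jump has probability in $[h,2h]$, the regular edges taking the
remaining mass. For $\theta\in\calC$, the probability of jumping from a given
state to a given state lies in $[p/(2s),p/s]$, and the probability of jumping at
all lies in $[p/2,p]$. The stationary distribution $\pi$ thus obeys
\[
\max\pi\le(1-p/2)\max\pi+p/s,\qquad \min\pi\ge(1-p)\min\pi+p/(2s).
\]
So it belongs to the convex set $\Pi$ of distributions with entries in
$[1/(2s),2/s]$. We will show that $\theta$ can be estimated accurately from the
output.

Consider a block of $4k$ steps. For a state $z$, let $A_z$ be the event that
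the output of the block is that of the jump--free path from $z$. For a jump
$e$, call a path \emph{$e$--clean} if its only jump is $e$ and this jump occurs
at a step in $(2k,3k]$. There are $k$ such paths. Let $A_e$ be the event that
the output is that of an $e$--clean path.

A path with at most one jump that has the output of a clean path is that clean
path. Indeed, one of the first two intervals of $k$ steps is jump--free for
both. The paths agree there by (P1), so they jump at the same step by (P2).
Neither has another jump, so they agree everywhere by (P1). In particular, the
$s+d$ events $A_j$ are disjoint. Let $F(\pi,\theta)$ be the vector of their
probabilities when the block starts from the distribution $\pi$. We claim that
for $\pi,\pi'\in\Pi$ and $\theta,\theta'\in\calC$,
\begin{equation}\label{inverse}
\|F(\pi',\theta')-F(\pi,\theta)\|_1\ge\frac{k\delta}{8},
\qquad\text{where }\ \delta=\frac1s\sum_{\text{jumps }e}|\theta'_e-\theta_e|.
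\end{equation}

To prove this, move from $(\pi,\theta)$ to $(\pi',\theta')$ along a straight
line in unit time, denote derivatives by dots, and put $\eta=\|\dot\pi\|_1$.
The sum of $|\dot\theta_e|$ over all edges is at most $2s\delta$. By the product
rule, the derivative of the probability of a path is the sum of an
\emph{initial term}, in which the factor $\pi(z_1)$ is differentiated, and $4k$
\emph{step terms}, in which the probability of one edge is differentiated.

The state transition matrix has column sums at most $1+p$, and
$(1+p)^{4k}\le2$. Hence the state $Z_t$ before step $t$ satisfies
$\Pr\{Z_t=z\}\le4/s$, and $\Pr\{\text{jump at step }t',\,Z_t=z\}\le2p/s$ for
$t'<t$. Consequently:
\begin{itemize}
\item The absolute values of the terms of step $t$ add up to at most $8\delta$
over all paths, and to at most $8p\delta$ over the paths that jump at a
prescribed step $t'\ne t$.
\item The absolute values of the initial terms add up to at most
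$4\varepsilon\eta$ over the paths that contain a jump.
\end{itemize}
Moreover, the regular edges of any path contribute a factor of at least
$1-4\varepsilon$ to its probability.

Let $\Lambda_1=\sum_{\text{jumps }e}\sgn(\dot\theta_e)F_e$ and
$\Lambda_0=\sum_z\sgn(\dot\pi(z))F_z$. In $\dot\Lambda_1$, the terms that
differentiate the jump of a clean path contribute at least
$k\cdot\frac1{2s}\cdot\frac12\cdot s\delta=k\delta/4$. Every other step term
belongs to a path that jumps at some other step. Thus
\[
\dot\Lambda_1\ge k\delta/4-(4k)^2\cdot8p\delta-4\varepsilon\eta
=(1/4-128\varepsilon)k\delta-4\varepsilon\eta.
\]
In $\dot\Lambda_0$, the initial terms of the jump--free paths contribute at
least $(1-4\varepsilon)\eta$, so
$\dot\Lambda_0\ge(1-8\varepsilon)\eta-32k\delta\ge\eta/2-32k\delta$. Therefore
$\dot\Lambda_1+8\varepsilon\dot\Lambda_0\ge(1/4-384\varepsilon)k\delta\ge
k\delta/8$, and integration gives (\ref{inverse}).

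Now draw $\theta$ uniformly from $\calC$, and let $X^n$ be the output of the
stationary chain. Cut it into $J=\lfloor m/4\rfloor\ge1$ blocks, and let
$\hat F_j$ be the fraction of blocks in which $A_j$ occurs. At each step, the
law of the next state dominates $p/2$ times the uniform law. So $i$ blocks
contract total variation distances by a factor of at most
$\exp(-2\varepsilon i)$. Given $\theta$, the indicators of $A_j$ in two blocks
at distance $i\ge1$ thus have covariance at most
$F_j\exp(-2\varepsilon(i-1))$. It follows that
$\operatorname{Var}\hat F_j\le CF_j/J$, and by the Cauchy--Schwarz inequality,
$\bE\|\hat F-F\|_1\le C\sqrt{d/m}$.

Let $(\hat\pi,\hat\theta)$ minimize $\|\hat F-F(\cdot,\cdot)\|_1$ over
$\Pi\times\calC$. By (\ref{inverse}) and $dh=\varepsilon s/(2k)$,
\[
\bE\sum_{\text{jumps }e}|\hat\theta_e-\theta_e|\le Cdh\sqrt{d/m}.
\]
A random vector in $\bR^d$ whose expected $\ell_1$ norm is at most $d\mu$ has
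differential entropy at most $d\log(2\mathrm e\mu)$. Hence
\[
I(\theta;X^n)\ge d\log h-d\log\big(Ch\sqrt{d/m}\big)\ge\frac d2\log\frac md-Cd.
\]
On the other hand, the law of $X^n$ given $\theta$ is at most $2^{R(n,s)}U_s$,
so $I(\theta;X^n)\le R(n,s)$.

\medskip\noindent{\it Part (b).}
If $n\le s$, use (\ref{trivial}). Since $R(n,s)\ge0$, we may assume that $K$,
and hence $s$, exceeds a large constant, and that $n>s\ge2k$. Put
\[
b=\lceil k/\log K\rceil\le k,\qquad J=\lfloor n/(k+b)\rfloor,\qquad
p=J/n\in[1/(4k),1/2].
\]
Consider the paths that start at state 1, perform $J$ rounds, and continue with
regular steps until time $n$. A round consists of $j$ regular steps, for some
$0\le j<b$, then a jump, then $k$ regular steps. There are at least $(sb)^J$
such paths, and by (P1) and (P2) their outputs are distinct.

Given a path, let $z_i$ be the state from which its $i$--th jump starts, and let
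$J_z$ be the number of its jumps from $z$. Choose $\theta$ so that a state with
$J_z>0$ jumps with probability $p$, according to the empirical distribution of
its jumps, and the other states never jump. The path then has probability at
least
\[
(1-p)^np^J\prod_{i=1}^J\frac1{J_{z_i}}\ge\prod_{i=1}^J\frac{p}{4J_{z_i}}.
\]
For a uniformly random path, the targets of the jumps are independent and
uniform. So $\Pr\{z_i=z_{i'}\}=1/s$ for $i\ne i'$, and $\bE J_{z_i}\le1+J/s$.
Jensen's inequality now gives
\[
R(n,s)\ge J\log\frac{bp\,s^2}{4(s+J)}\ge J[\log K-\log\log K-C],
\]
where we used $bp\ge1/(4\log K)$ and $J\le m$. Finally,
$m-J\le m/\log K+m/k+1$. As $K\le s$ and $m\ge s/k$, this gives
$(m-J)\log K=O(m)$.

\medskip\noindent{\it Part (c).}
Choose $K_0$ so that the bracket in (b) is at least 1 for $K\ge K_0$. If
$s\le K_0$, use $R(n,s)\ge R(1,s)\ge1$. If $s>K_0$, part (b) gives
$R(n,s)\ge m$ for $m\le d/K_0$, and monotonicity in $n$ covers larger $m$.
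\hfill$\Box$

\section{Direct Theorem}
\label{direct}

\subsection{Preliminaries}

We use the following standard facts about semialgebraic sets \cite{vdD}.
Semialgebraic maps do not increase dimension, and dimension is additive over
fibers of constant dimension. The number of connected components is bounded in
a semialgebraic family. A point can be chosen semialgebraically from each
nonempty member of such a family. We also use two quantitative results:
\begin{itemize}
\item A subset of $\bR^\ell$ defined by polynomial equations of degree at most
two has at most $2\cdot3^{\ell-1}$ connected components \cite{Milnor}.
\item The variety of commuting pairs of complex $s\times s$ matrices has
dimension $s^2+s$ \cite{MT}. Its real points therefore have real dimension at
most $s^2+s$.
\end{itemize}
Call a semialgebraic set $\Sigma\subseteq\bR^N$ \emph{$(q,B)$--thin} if
$\dim\Sigma\le q$ and, whenever any number of coordinates are fixed, the
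resulting slice of $\Sigma$ has at most $B$ connected components. This property
is invariant under translation.

The first lemma concerns models that are affine in their parameters. Let
$\Phi_0(z;w,y)$ and $\Phi_e(z;w,y)$, one for each edge $e$, be nonnegative
functions of two states $z,y$ and a letter $w$ from some finite set. For
$\theta\in\bR_+^N$, put
\[
\Phi_\theta=\Phi_0+\sum_e\theta_e\Phi_e,\qquad
Z_\theta(z)=\sum_{w,y}\Phi_\theta(z;w,y),\qquad
V_\theta(w^J)=\sum_{z_2,\ldots,z_{J+1}}\prod_{i=1}^J\Phi_\theta(z_i;w_i,z_{i+1}),
\]
where $z_1=1$. Given $\epsilon\in[0,1]$, call $\theta\in\bR_+^N$
\emph{admissible} if $Z_\theta(z)\le1+\epsilon$ for all $z$. Define
\[
\Psi(\Sigma)=\log\sum_{w^J}\sup\{V_\theta(w^J):\ \theta\in\Sigma\text{ admissible}\}.
\]

\begin{lemma}\label{affine}
(a) $\Psi(\bR^N)\le J\log(1+N/J)+O(J+s)$.

(b) If $\Sigma$ is $(q,B)$--thin, then
$\Psi(\Sigma)\le q\log(1+\sqrt{J/N})+\log B+O(N+\epsilon J)$.
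\end{lemma}

\noindent{\it Proof.}
Expand $V_\theta$ as a sum over \emph{histories}
$\hist=(w_i,e_i,z_{i+1})_{i\le J}$, where $e_i$ is an edge or $0$. Let $n_e$
count the indices with $e_i=e$, and let $n_z$ count the indices $i\le J$ with
$z_i=z$. The weight of a history is
\[
V_\theta(\hist)=\prod_i\Phi_{e_i}(z_i;w_i,z_{i+1})\prod_e\theta_e^{n_e}.
\]
It suffices to bound $\sum_\hist\sup_\theta V_\theta(\hist)$. For any
$\xi\in\bR_+^N$, dividing the $i$--th factor by $Z_\xi(z_i)$ turns $V_\xi$ into
a sub--probability $\tilde V_\xi$ on histories, and
\begin{equation}\label{normalize}
\ln V_\xi(\hist)\le\ln\tilde V_\xi(\hist)+\sum_zn_z(Z_\xi(z)-1).
\end{equation}

Classify histories by the integers $l_z=\lfloor n_zs/J\rfloor+1$. Their sum is
at most $2s$, so there are at most $4^s$ classes, and we may treat one class.
Put
\[
\nu_z=l_zJ/s\ge n_z,\qquad W_e(z)=\sum_{w,y}\Phi_e(z;w,y),\qquad
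W_e=\sum_z\nu_zW_e(z).
\]
Coordinates with $W_e=0$ have no effect and are ignored. Every admissible
$\theta$ satisfies
\begin{equation}\label{budget}
\sum_e\theta_eW_e\le(1+\epsilon)\sum_z\nu_z\le4J.
\end{equation}

For (a), take $\xi_e=n_e/W_e$. Then $n_e\ln(\theta_e/\xi_e)\le\theta_eW_e$, so
$\ln V_\theta(\hist)\le\ln V_\xi(\hist)+4J$. The last sum in (\ref{normalize})
is at most $\epsilon J+\sum_e\xi_eW_e\le2J$. There are at most $\binom{N+J}{J}$
possible vectors $\xi$, and (a) follows.

For (b), cut $\bR^N$ into closed cells by the hyperplanes
$\theta_eW_e=(i+u_e)^2$, $i=1,2,\ldots$, with shifts $u_e\in(0,1)$. The
projection of $\Sigma$ on any $q+1$ coordinates is a null set. We can therefore
choose the shifts so that no point of $\Sigma$ lies on $q+1$ hyperplanes.

We first bound the contribution of one cell. For an admissible $\theta$ in the
cell, there is a random corner $\xi$ of the cell such that
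\begin{equation}\label{corner}
\bE\ln\xi_e\ge\ln\theta_e,\qquad 0\le(\bE\xi_e-\theta_e)W_e\le4.
\end{equation}
Indeed, if $\theta_e$ lies in the lowest interval, take its upper endpoint.
Otherwise choose between the two endpoints so that $\bE\ln\xi_e=\ln\theta_e$,
which gives $\bE\xi_e\ge\theta_e$. Then $Y=\sqrt{\xi_eW_e}$ takes two values
$y$ and $y+1$ with $y\ge1$, and Taylor's formula gives
$\bE\ln Y\ge\ln\bE Y-1/(8y^2)$. Hence
$\theta_eW_e\ge(\bE Y)^2-1\ge\bE Y^2-5/4$, as required.

Since $Z_\xi$ is affine in $\xi$, (\ref{normalize}) and (\ref{corner}) give
\[
\ln V_\theta(\hist)\le\bE\ln V_\xi(\hist)
\le\max_\xi\ln\tilde V_\xi(\hist)+\epsilon J+4N.
\]
A cell has at most $2^N$ corners, so it contributes at most
$2^N\exp(\epsilon J+4N)$.

It remains to count the cells that contain an admissible point of $\Sigma$. In
such a cell, choose a face of the smallest dimension that meets $\Sigma$, and
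let $A$ be its affine hull. As $\Sigma$ misses the relative boundary of the
face, the face contains a whole connected component of $\Sigma\cap A$. Thus at
most $B$ chosen faces have the same hull, and each face belongs to at most
$2^N$ cells. The hull is specified by a set $I$ of at most $q$ coordinates and
by indices $i_e\ge1$, $e\in I$. By (\ref{budget}),
$\sum_{e\in I}(i_e-1)^2\le4J$. With $\mu=N/J$, the number of possible hulls is
at most
\[
2^N\exp(4J\mu)\Big[\sum_{i\ge0}\exp(-\mu i^2)\Big]^q
\le2^N\exp(4N)\big(1+\sqrt{J/N}\big)^q.
\]
Multiplying these bounds proves (b). \hfill$\Box$

\medskip
The second lemma removes the redundant parameters.

\begin{lemma}\label{section}
(a) There is a $(d+3s,9^N)$--thin set $\Sigma\subseteq\Theta$ such that
$\hat P_s=\sup_{\theta\in\Sigma}P_\theta$.

(b) There is a set $\Sigma'\subseteq\Theta$, which is $(d,B)$--thin for some
$B=B(\alpha,s)$, such that $\hat P_s\le2s\sup_{\theta\in\Sigma'}P_\theta$.
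\end{lemma}

\noindent{\it Proof.}
(a) Let $\mathcal G$ be the space of real $s\times s$ matrices $X$ with
$X\one=0$ and zero first row. Its dimension is $(s-1)^2$. If $\theta\in\Theta$
is strictly positive, $X\in\mathcal G$ and $|t|$ is small, then the matrices
$\exp(-tX)M_a\exp(tX)$ define another point of $\Theta$ with the same law
$P_\theta$. For weights $\omega\in\bR^N$, let $\Sigma_\omega$ be the set of
strictly positive $\theta\in\Theta$ such that
\begin{equation}\label{critical}
\sum_{e=(z,a,y)}\frac{\omega_e}{\theta_e}\,(M_aX-XM_a)(z,y)=0
\qquad\text{for all }X\in\mathcal G.
\end{equation}
Suppose that $\omega$ is strictly positive. Given a strictly positive $\theta$,
maximize $\prod_e(\theta'_e)^{\omega_e}$ over the compact set of
$\theta'\in\Theta$ with $P_{\theta'}=P_\theta$ on all words. The maximizer is
strictly positive, so it satisfies (\ref{critical}). By density,
$\sup_{\Sigma_\omega}P_\theta=\hat P_s$.

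With the extra variables $\eta_e=\omega_e/\theta_e$, the row--sum equations,
(\ref{critical}) and the equations $\theta_e\eta_e=\omega_e$ all have degree at
most two in $2N$ variables. No $\theta_e$ vanishes on their solution set, so
positivity selects a union of its components. The same is true after fixing any
coordinates of $\theta$. Thus each slice of $\Sigma_\omega$ has at most $9^N$
components.

To bound the dimension, let $\Theta_j$ be the set of strictly positive
$\theta\in\Theta$ for which the matrices $X\in\mathcal G$ commuting with all
$M_a$ form a space of dimension $j$. Such an $X$ commutes in particular with
the first of the $\alpha$ matrices $M_a$. Counting pairs $(\theta,X)$ therefore
gives, for nonempty $\Theta_j$,
\[
\dim\Theta_j+j\le(s^2+s)+(\alpha-1)s^2=N+s.
\]
For $\theta\in\Theta_j$, (\ref{critical}) imposes $(s-1)^2-j$ independent linear
conditions on $\omega$. Hence the pairs $(\theta,\omega)$ with
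$\theta\in\Sigma_\omega$ form a set of dimension at most $2N+s-(s-1)^2$. For
almost every $\omega$, it follows that
$\dim\Sigma_\omega\le N+s-(s-1)^2<d+3s$. Take $\Sigma=\Sigma_\omega$ for one
such strictly positive $\omega$.

(b) Given $\theta$, construct words $w_1,\ldots,w_r$ as follows. Let $w_1$ be
empty. As long as the span of the vectors $M_{w_i}\one$ is not invariant under
all $M_a$, add the first word $aw_i$, in a fixed order, whose vector lies
outside this span. Let $Y$ be the $s\times r$ matrix with columns
$M_{w_i}\one$. It has rank $r\le s$, and $M_aY=YA_a$ for unique $r\times r$
matrices $A_a$. Call the list of words together with these matrices the
\emph{type} of $\theta$. It is a semialgebraic function of $\theta$, and it is
unchanged by relabeling states.

There are finitely many possible lists. For a given list, $r-1$ of the
$\alpha r$ columns of the matrices $A_a$ are prescribed unit vectors. Since
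$\sum_aM_a\one=\one$, the first columns sum to the unit vector $\mathbf e_1$.
This determines one further column, because the same linear relation prevents
the list from containing all one--letter words. The set of types therefore has
dimension at most $(\alpha-1)r^2\le d$.

We have $P_\theta(x^n)=Y(1,\cdot)A_{x_1}\cdots A_{x_n}\mathbf e_1$, which
within a type is a linear function of the row $Y(1,\cdot)\in[0,1]^r$. By
relabeling, the first rows that occur within a type span $\bR^r$. For each
type, choose semialgebraically $\theta^1,\ldots,\theta^r$ of that type whose
first rows have a determinant at least half the supremum, in absolute value. By
Cramer's rule, every first row of that type is a combination of these rows with
coefficients in $[-2,2]$. Thus $P_\theta\le2\sum_jP_{\theta^j}$. The set
$\Sigma'$ of all chosen points has dimension at most $d$. \hfill$\Box$

\medskip
The third lemma makes a machine affine on blocks. The reason it holds is that
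a product of two matrices with uniformly small entries has a short approximate
description.

\begin{lemma}\label{linear}
Let $T\ge4\alpha^2k^2$, and suppose that
$L=\lfloor\log_\alpha(s/T^7)\rfloor\ge1$. Put $\epsilon=4\alpha^2k^2/T$. There
are at most $2^{O(s^2k/T)}$ \emph{sketches}, each consisting of an array
$H\in\bR^N$ and functions $\Phi_0,\Phi_e$ with letters $w\in\calX^L$, with the
following property. For every $\theta\in\Theta$ there is a sketch for which
$\theta-H$ is admissible and
\[
M_w(z,y)\le\Phi_{\theta-H}(z;w,y)\qquad\text{for all }z,w,y.
\]
\end{lemma}

\noindent{\it Proof.}
Let $h=T/s$. Obtain $H$ by rounding each entry of $\theta$ down to a multiple
of $h$, and put $D=\theta-H$, whose entries lie in $[0,h)$. The integer array
$H/h$ has sum at most $s^2/T$, so there are at most $(N+1)^{s^2/T}$ choices for
$H$. Define the matrices $H_a$, $H_w$ and $D_a$ in the same way as $M_a$ and
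$M_w$. Expanding a product according to its first and last factor of type $D$
gives
\begin{equation}\label{expand}
M_w=H_w+\sum_{w=uau'}H_uD_aH_{u'}+\sum_{w=uavbu'}H_u(D_aM_vD_b)H_{u'},
\end{equation}
where $a,b$ are symbols and $u,v,u'$ are possibly empty words.

Put $\mu_v=\lceil\one^{\top}M_v\one\rceil\le s$. We have
\[
D_aM_vD_b=\sum_{y,y'}M_v(y,y')\,D_a(\cdot,y)\,D_b(y',\cdot),
\]
and every vector in $[0,1]^s$ is a convex combination of vectors in
$\{0,1\}^s$. Hence $D_aM_vD_b$ is $h^2\mu_v$ times the expectation of a random
matrix $\mathbf u\mathbf v^{\top}$ with $\mathbf u,\mathbf v\in\{0,1\}^s$. By
Hoeffding's inequality and a union bound over the $s^2$ entries, some average
$E$ of $r=\lceil T^6\ln(2s)\rceil$ such matrices is within $T^{-3}$ of this
expectation in every entry. So the matrix
$G_{avb}=h^2\mu_v(E+T^{-3}\one\one^{\top})$ satisfies, entrywise,
\[
D_aM_vD_b\le G_{avb}\le D_aM_vD_b+2T^{-3}h^2\mu_v\one\one^{\top}.
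\]
It is described by $O(sr)$ bits. There are at most $2\alpha^L\le2s/T^7$ triples
$(a,v,b)$ with $|v|\le L-2$, so all the matrices $G_{avb}$ together require
$O(s^2k/T)$ bits.

Replace $D_aM_vD_b$ by $G_{avb}$ in (\ref{expand}). The result dominates $M_w$
and has the form $\Phi_0+\sum_eD_e\Phi_e$, where the nonnegative functions
$\Phi_0,\Phi_e$ depend only on $H$ and the matrices $G_{avb}$. To check
admissibility, fix the lengths of $u$, $v$ and $u'$, which can be done in at
most $k^2$ ways. The matrices $\sum_uH_u$ and $\sum_{u'}H_{u'}$ are
substochastic, and $\sum_v\mu_v\le s+\alpha^L\le2s$. Thus each choice of lengths
adds at most $\alpha^2\cdot2T^{-3}h^2\cdot2s\cdot s=4\alpha^2/T$ to any row sum
of the stochastic matrix $\sum_wM_w$. \hfill$\Box$

\medskip
The last lemma handles machines so large that a sketch would be too expensive.

\begin{lemma}\label{power}
Suppose that $m\le d$ and $\tau=n/(sk^5)\ge2$, and put
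$\lambda=\log(2k\alpha s)/\log\tau$. Then $\lambda\ge1$, and there is a
distribution $U$ on $\calX^n$ such that
$\hat P_s(x^n)\le2^{O(m)}U(x^n)^{1/\lambda}$ for all $x^n$.
\end{lemma}

\noindent{\it Proof.}
Since $n\le dk$, we have $\tau\le\alpha s$ and $\lambda\ge1$. Let
$\epsilon=1/(2k)$ and $r=\lceil2\tau\epsilon^{-2}\ln(2n)\rceil=O(\tau k^3)$.
Consider the arrays $\theta'$ in which every row $\theta'(z,\cdot,\cdot)$ is
$1-\epsilon$ times the empirical distribution of $r$ pairs $(a,y)$, plus
$\epsilon$ times the uniform distribution. There are at most
$(\alpha s)^{sr}=2^{O(m)}$ of them. Let $U$ be the uniform mixture of their
laws.

Fix $\theta$ and $x^n$. Put $\beta_t(z)=P_\theta(x_t\cdots x_n|z)$, with
$\beta_{n+1}=1$. Whenever $\beta_t(z)>0$, define
\[
\phi_{t,z}(a,y)=1\{a=x_t\}\,\beta_{t+1}(y)/\beta_t(z).
\]
This function has mean 1 under row $z$ of $\theta$. Draw the $r$ pairs of row
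$z$ independently from that row. If $\max\phi_{t,z}\le\tau$, Chernoff's bound
shows that the empirical mean of $\phi_{t,z}$ is below $1-\epsilon$ with
probability at most $\exp(-\epsilon^2r/(2\tau))\le1/(2n)$. So for each $z$ we
can fix a sample for which this happens at no $t$. For the resulting $\theta'$,
\[
\sum_{a,y}\theta'(z,a,y)\,\phi_{t,z}(a,y)^\lambda\ge(1-\epsilon)^{2\lambda}.
\]
When $\max\phi_{t,z}\le\tau$, this follows from Jensen's inequality. Otherwise
the uniform component alone contributes at least
$\epsilon\tau^\lambda/(\alpha s)=1$. Backward induction on $t$ now gives
\[
P_{\theta'}(x_t\cdots x_n|z)\ge(1-\epsilon)^{2\lambda(n-t+1)}\beta_t(z)^\lambda
\]
for all $t$ and $z$. Hence
$P_\theta(x^n)\le(1-\epsilon)^{-2n}[2^{O(m)}U(x^n)]^{1/\lambda}$, and
$(1-\epsilon)^{-2n}\le2^{2m}$. \hfill$\Box$

\subsection{Main Result}

\begin{theorem}\label{directtheorem}
The following hold for all $n\ge1$ and $s\ge2$.
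\begin{itemize}
\item[(a)] If $m\ge d$, then
$R(n,s)\le\frac d2\log\frac md+Cd\log(2k)+Cs\log n$. If in addition
$n\le s^{2.05}$, then $R(n,s)\le\frac d2\log\frac md+Cd$.
\item[(b)] If $m\le d$, then $R(n,s)\le m[\log K+C\log\log(4K)]$.
\item[(c)] $R(n,s)\le\frac d2\log n+O_s(1)$.
\end{itemize}
\end{theorem}

Combining the two theorems with (\ref{price}) gives the result announced in the
Introduction.

\begin{corollary}\label{main}
The price of universality is $\zeta R(n,s)+O_\zeta(1)$, where:
\begin{itemize}
\item[(i)] Uniformly in $n$ and $s$, $R(n,s)\asymp d\log(2m/d)$ for $m\ge d$,
and $R(n,s)\asymp m\log(2K)$ for $m\le d$.
\item[(ii)] The equivalences (\ref{summary}) hold along every sequence of pairs
$(n,s)$ with $m/d\to\infty$ or $m/d\to0$, respectively.
\item[(iii)] For fixed $s$, $R(n,s)=\frac12(\alpha-1)s^2\log n+O_s(1)$.
\item[(iv)] As $n\to\infty$, $R(n,s)=o(n)$ if and only if
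$s\le n^{1/2+o(1)}$. If $s=n^{a+o(1)}$ with $a>1/2$, then
$R(n,s)/n\to\min\{2-1/a,1\}\log\alpha$.
\end{itemize}
\end{corollary}

\noindent{\it Proof.}
Part (iii) is immediate, and it settles the first case of (ii) for bounded $s$.
If $m\ge d$ and $n>s^{2.05}$, then $\log n=O(\log(2m/d))$. The error terms in
Theorem \ref{directtheorem}(a) are then $O(d\log(2m/d))$, and they are of
smaller order when $s\to\infty$. If $m/d\to0$, then $s\to\infty$ and
$K\to\infty$. The rest of (i) and (ii) can be read off from the theorems, using
Theorem \ref{converse}(c) when $m/d$ or $K$ is bounded. Part (iv) follows by
substitution in (i) and (ii). \hfill$\Box$

\medskip\noindent{\it Discussion.}
By (\ref{pointwise}), these statements describe every individual sequence: the
guesser $U_s$ trails the best $s$--state machine by $\zeta R(n,s)+O_\zeta(1)$ on
each $x^n$. For fixed $s$, the gap of order at least $n/\sqrt{\log n}$ between
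Theorems 2 and 3 of \cite{Merhav} is thus replaced by the exact
$\frac{\zeta d}2\log n+O_{s,\zeta}(1)$. The mixture
$\sum_{s\ge2}U_s/(s(s-1))$ depends on neither $s$ nor $\zeta$, and it loses only
a further $2\zeta\log s+O_\zeta(1)$.

As in \cite{Merhav}, a finite--state guesser is obtained by restarting every
$\ell$ symbols, where $\ell$ divides $n$. Since
$\hat P_s(uv)\le\hat P_s(u)\hat P_s(v)$, drawing the blocks independently from
the length--$\ell$ version of $U_s$ loses at most
$\zeta(n/\ell)R(\ell,s)+O_\zeta(1)$. This law can be approximated arbitrarily
well by an FSGM with $\alpha^\ell$ states. For fixed $s$, its loss per symbol is
of order $(\log\ell)/\ell$, whereas the corresponding terms in
\cite[Theorem 3(b)]{Merhav} are of order $1/\log\ell$.

Beyond the threshold, a multiplicative guarantee survives. If $s=n^{a+o(1)}$
with $1/2<a<1$, then $\lambda\to a/(1-a)$ in Lemma \ref{power}. So one guesser
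has exponent at most $\frac a{1-a}\gamma_s(x^n)+o(1)$ on all sequences. No
smaller factor is possible: by the argument in (\ref{holder}) below, a factor
$\lambda'\ge1$ forces $R(n,s)\le(1-1/\lambda')n\log\alpha+o(n)$, and part (iv)
then gives $\lambda'\ge a/(1-a)$.

Three points are not settled here. We do not find the leading constant when
$m/d$ tends to a positive limit. We prove that the error in the first line of
(\ref{summary}) is $O(d)$ only for fixed $s$ and for $n\le s^{2.05}$. Finally,
in contrast to the Lempel--Ziv guesser, we know no efficient way to sample from
$U_s$.

\medskip\noindent{\it Proof of Theorem \ref{directtheorem}.}
First apply Lemma \ref{affine}(b) to single symbols. Take $J=n$, $\epsilon=0$
and $\Phi_0=0$, and let $\Phi_e$ be the indicator of the edge $e$. Then every
$\theta\in\Theta$ is admissible, and $V_\theta=P_\theta$. The set $\Sigma'$ of
Lemma \ref{section} gives $R(n,s)\le d\log(1+\sqrt{n/N})+O_s(1)$, which is part
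(c). The set $\Sigma$ gives
\[
R(n,s)\le(d+3s)\log\big(1+\sqrt{n/N}\big)+O(N).
\]
As $n=km$, this implies the first bound of part (a).

In the remaining statements $n\le\max\{s^{2.05},dk\}$. They follow from
$R(n,s)\le n\log\alpha$ when $s$ is bounded, so we assume that $s$ is large. For
$T$ and $L$ as in Lemma \ref{linear}, put $J=\lceil n/L\rceil$. By monotonicity
in $n$ and Lemmas \ref{section}(a) and \ref{linear},
\begin{equation}\label{blocks}
R(n,s)\le R(JL,s)\le O(s^2k/T)+\max_{\text{sketches}}\Psi(\Sigma-H).
\end{equation}

For the second bound of part (a), take $T=s^{1/10}$. Then $L\ge k/4$ and
$J\le5m$. Both $s^2k/T$ and $\epsilon J$ are $O(d)$, because $n\le s^{2.05}$.
By (\ref{blocks}) and Lemma \ref{affine}(b),
\[
R(n,s)\le(d+3s)\log\big(1+\sqrt{5m/N}\big)+O(d)\le\frac d2\log\frac md+O(d).
\]

For part (b), suppose first that $\log(d/m)\le\sqrt{\log s}$, so that $K=d/m$
and $m\ge s$. Take $T=4\alpha^2k^2K$. Then $s^2k/T=O(m)$ and
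$L\ge k-O(\sqrt k)$, whence $m\le J\le m(1+O(k^{-1/2}))$. By (\ref{blocks}) and
Lemma \ref{affine}(a),
\[
R(n,s)\le J\log K+O(m)\le m\log K+O(m).
\]

Now suppose that $\log(d/m)>\sqrt{\log s}$. Then $\log k=O(\log\log(4K))$. Since
$R(n,s)\le m\log(\alpha s)$ by (\ref{trivial}), it suffices to show that
\begin{equation}\label{goal}
R(n,s)\le m[\log(d/m)+O(\log k)].
\end{equation}
If $n<2sk^5$, then $d/m\ge s/(2k^4)$, and (\ref{goal}) follows from
(\ref{trivial}). Otherwise Lemma \ref{power} applies, and by concavity,
\begin{equation}\label{holder}
R(n,s)\le O(m)+\log\sum_{x^n}U(x^n)^{1/\lambda}
\le O(m)+\Big(1-\frac1\lambda\Big)n\log\alpha.
\end{equation}
Using (\ref{trivial}) once more,
\[
\Big(1-\frac1\lambda\Big)n\log\alpha
=\frac{n\log\alpha}{\log(2k\alpha s)}\log\frac{2k\alpha s}{\tau}
\le m\log\frac{2\alpha k^5s^2}{m}.
\]
This proves (\ref{goal}), and with it the theorem. \hfill$\Box$

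\end{document}
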